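\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\bfp}{\mathbf{p}}
\newcommand{\bfq}{\mathbf{q}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\fp}{\mathrm{f.p.}\!}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title{Kneser-Poulsen theorems in three-dimensional spaces of constant curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the Kneser-Poulsen conjecture in $\bbE^3$ and $\bbS^3$, for unions and intersections of any number of balls, whenever the two families of balls satisfy a single linear relation. In particular, it holds for congruent balls of every radius if the centers lie on a sphere either before or after the rearrangement, and it holds for any eight balls in $\bbS^3$. In hyperbolic space $\bbH^3$ we prove the cospherical case for radii not smaller than the radius of that sphere. We also prove that the conjecture holds in $\bbH^3$ for all sufficiently large radii whenever all distances between the centers strictly increase. The hyperbolic proofs use the wave equation instead of a motion of the centers.

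Finally, in every dimension we determine the equality case in the theorem of Bezdek and Connelly on hemispheres, which confirms a conjecture recorded by Gorbovickis. The unrestricted conjecture in dimension three is not settled here.
\end{abstract}

\section{Introduction}
\subsection{Notation}
We write $\bbE^n$, $\bbS^n$ and $\bbH^n$ for the Euclidean, spherical and hyperbolic spaces, $d$ for the distance, $\Vol_n$ for the volume, and $B(x,r)$ for the closed ball of radius $r$ about $x$. Points of $\bbS^n$ are unit vectors of $\bbR^{n+1}$. A configuration $\bfq=(\bfq_1,\dots,\bfq_N)$ is an \textit{expansion} of $\bfp=(\bfp_1,\dots,\bfp_N)$ if $d(\bfp_i,\bfp_j)\le d(\bfq_i,\bfq_j)$ for all $i<j$. It is a \textit{strict expansion} if all these inequalities are strict. The Laplace transform is $\cL f(\lambda)=\int e^{-\lambda s}f(s)\,ds$, $\lambda>0$.

\subsection{Kneser-Poulsen conjecture and supporting results}
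For congruent balls in $\bbE^n$, the first inequality below was proposed by Poulsen~\cite{Poulsen} and Kneser~\cite{Kneser}. For the second one see~\cite{KleeWagon}, and for the history in all three geometries see the survey~\cite{Survey}.

\begin{conjecture}\label{KP}
If $\bfq$ is an expansion of $\bfp$ in $\bbE^n$, $\bbS^n$ or $\bbH^n$, then for all radii $r_1,\dots,r_N$
\begin{equation}\label{union}
\Vol_n\left[\bigcup_{i=1}^N B(\bfp_i,r_i)\right]\le\Vol_n\left[\bigcup_{i=1}^N B(\bfq_i,r_i)\right]
\end{equation}
and
\begin{equation}\label{inter}
\Vol_n\left[\bigcap_{i=1}^N B(\bfp_i,r_i)\right]\ge\Vol_n\left[\bigcap_{i=1}^N B(\bfq_i,r_i)\right].
\end{equation}
\end{conjecture}

Csik\'os~\cite{Csikos98,Csikos01} proved both inequalities, in all three geometries, for expansions that can be carried out continuously. Bezdek and Connelly~\cite{BC} showed that in the Euclidean case a piecewise analytic expansion in $\bbE^{n+2}$ is enough. This settles $\bbE^2$ and the case $N\le n+3$. For $n\ge3$ such a motion need not exist; see~\cite{CTZ}. They also proved the conjecture for hemispheres in $\bbS^n$~\cite{BCSphere}. Gorbovickis~\cite{Gor} proved that every Euclidean expansion satisfies (\ref{union}) and~(\ref{inter}) once the common radius is large enough. In $\bbS^2$ and $\bbH^2$ there are further results of Gorbovickis~\cite{GorCentral} and of Csik\'os and Horv\'ath~\cite{CH}.

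Recently Wu and Peng~\cite{WP} treated $n+4$ balls in $\bbE^n$, and Arman, Bondarenko, Prymak and Radchenko~\cite{ABPR} treated $n+5$ balls. The latter paper also proves the conjecture when the expansion passes through a configuration, possibly of higher dimension, whose boundary spheres have a common point. This covers congruent balls whose centers lie on a sphere \textit{not larger than the balls}.

\subsection{Main results}
Our first theorem restricts neither the number of balls nor the size of the radii.

\begin{theorem}\label{main1}
Let $\bfq$ be an expansion of $\bfp$ in $\bbE^3$ or in $\bbS^3$. Form the $N\times9$ matrix whose $i$-th row is
$$
\bigl(1,\ \bfp_i,\ \bfq_i,\ |\bfp_i|^2-r_i^2,\ |\bfq_i|^2-r_i^2\bigr)\ \text{ in }\bbE^3,
\qquad
\bigl(\bfp_i,\ \bfq_i,\ \cos r_i\bigr)\ \text{ in }\bbS^3.
$$
If the columns of this matrix are linearly dependent, then (\ref{union}) and~(\ref{inter}) hold.
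\end{theorem}

Each assumption in the next statement visibly produces such a dependence.

\begin{corollary}\label{cor1}
Inequalities (\ref{union}) and~(\ref{inter}) hold for an expansion in $\bbE^3$ or $\bbS^3$ in each of the following cases:

(i) the balls are congruent, and one of the configurations $\bfp$, $\bfq$ lies on a sphere;

(ii) the radii are arbitrary, and there are points $a,b$ with $d(a,\bfp_i)=d(b,\bfq_i)$ for all $i$;

(iii) the radii are arbitrary, and $N\le8$.
\end{corollary}

The Euclidean case of (iii) is the three-dimensional theorem of~\cite{ABPR}. In (i) nothing is required of the other configuration, and the sphere may be much larger than the balls.

In hyperbolic space, linear interpolation of the Gram matrices of $\bfp$ and $\bfq$ can produce two timelike directions. So it does not yield a motion in a hyperbolic space of higher dimension. The next two theorems are proved without any motion.

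\begin{theorem}\label{main2}
Let $\bfq$ be an expansion of $\bfp$ in $\bbH^3$. Suppose that for some point $o$ and some $c\ge1$ we have $\cosh r_i=c\cosh d(o,\bfp_i)$ for all $i$, or the same with $\bfq$ in place of $\bfp$. Then (\ref{union}) and~(\ref{inter}) hold. In particular, they hold for balls of a common radius $r$ if one of the two configurations lies on a sphere of radius at most $r$.
\end{theorem}

\begin{theorem}\label{main3}
If $\bfq$ is a strict expansion of $\bfp$ in $\bbH^3$ and $N\ge2$, then there is $r_0$ such that (\ref{union}) and~(\ref{inter}) hold strictly whenever $r_1=\dots=r_N\ge r_0$.
\end{theorem}

Theorem~\ref{main3} is a hyperbolic counterpart of the main result of~\cite{Gor}.

\begin{remark}
The hypothesis of Theorem~\ref{main1} fails for nine or more balls in general position, so Conjecture~\ref{KP} remains open in dimension three. Expansions that preserve some of the distances are not covered by Theorem~\ref{main3}.
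\end{remark}

\begin{remark}
In all three geometries we write the change of volume as a sum of integrals over six-dimensional polyhedra, against a kernel which is not positive. The hypotheses of Theorems \ref{main1} and~\ref{main2} make these polyhedra cones or cylinders, and the kernel has a nonnegative integral along each of their generators. The use of rays, and the reduction to convexity in the squared radius, are taken from~\cite{ABPR}. Lemma~\ref{line} extends their one-dimensional estimate from cubics to quartics. The Gaussian interpolation is that of Plackett~\cite{Plackett} and Slepian~\cite{Slepian}. Kernels of the kind used here occur in H\"ormander's treatment of Asgeirsson's mean value theorem~\cite{Hormander}.
\end{remark}

\subsection{Strict inequality for hemispheres}
The large radii theorem of~\cite{Gor} rests on a strict inequality for the mean width, and a remark in that paper records the conjecture that its spherical version holds too. We prove this in all dimensions.

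\begin{theorem}\label{main4}
Let $\bfq$ be an expansion of $\bfp$ in $\bbS^n$ which is not congruent to $\bfp$, and let $\bfp$ lie in an open hemisphere. Then (\ref{union}) and~(\ref{inter}) are strict for $r_1=\dots=r_N=\pi/2$. Consequently they are strict for all radii sufficiently close to $\pi/2$.
\end{theorem}

The hemisphere assumption cannot be dropped: without it, both intersections of hemispheres have volume zero.

\section{An integral along a line}
Let $A(\rho)$ be a real polynomial which is positive on $(l,u)$ and has simple zeros at $l$ and $u$. For $B\in C^2[l,u]$, the function $\alpha\mapsto\int_l^uBA^\alpha d\rho$ continues meromorphically to $\mathrm{Re}\,\alpha>-2$, with a possible pole only at $\alpha=-1$. Its value at $\alpha=-3/2$ is Hadamard's finite part, denoted by $\fp\int_l^uBA^{-3/2}d\rho$.

Suppose that $A$, $l$ and $u$ depend smoothly on a parameter $s$, and that $B$ is $C^4$ in $(s,\rho)$. Then
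\begin{equation}\label{diff}
\frac{d}{ds}\int_l^uBA^{-1/2}d\rho=\fp\int_l^u\Bigl(A\,\partial_sB-\tfrac12B\,\partial_sA\Bigr)A^{-3/2}d\rho.
\end{equation}
Indeed, for large $\alpha$ the derivative of $\int BA^\alpha$ is $\int(A\,\partial_sB+\alpha B\,\partial_sA)A^{\alpha-1}$. The substitution $\rho=l+(u-l)\sigma$ shows that the former is analytic for $\mathrm{Re}\,\alpha>-1$, so the identity persists at $\alpha=-1/2$.

Below, $w(\rho)$ stands for either of the weights $1$ and $\max(\rho,0)^5$. They arise from six-dimensional cylinders and cones, respectively.

\begin{lemma}\label{line}
If $A$ has degree at most four and all its zeros are real, then
$$
\fp\int_l^uwA^{-3/2}d\rho\le0.
$$
\end{lemma}
\begin{proof}
Write $A=TD_1D_2$, where $T=(\rho-l)(u-\rho)$ and $D_1,D_2$ are affine functions, positive on $[l,u]$. Put $f=w(D_1D_2)^{-3/2}$. Since $(T')^2=(u-l)^2-4T$, for large $\alpha$ two integrations by parts give
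$$
\int_l^uf''T^\alpha=\alpha(\alpha-1)(u-l)^2\int_l^ufT^{\alpha-2}-\alpha(4\alpha-2)\int_l^ufT^{\alpha-1}.
$$
Continuing to $\alpha=1/2$ we obtain
$$
\fp\int_l^uwA^{-3/2}d\rho=-\frac{4}{(u-l)^2}\int_l^uf''\sqrt T\,d\rho.
$$
It remains to see that $f$ is convex. Put $y_k=D_k'/D_k$ and $y=(y_1+y_2)/2$. Let $x=0$ for the first weight and $x=1/\rho$ for the second. Wherever $f>0$,
$$
\frac{f''}{f}=(5x-3y)^2-5x^2+\tfrac32(y_1^2+y_2^2)\ge20x^2-30xy+12y^2\ge0.
$$
Elsewhere $f''=0$.
\end{proof}

We will also use the following observation twice. A continuous nondecreasing function which vanishes on $(-\infty,s_0]$ and is convex on $(s_0,\infty)$ is convex on $\bbR$.

\section{Euclidean space}\label{euclid}
For $x,y\in\bbR^m$ and $0<t<1$ put
$$
Q(x,y,t)=\frac{|x|^2}{1-t}+\frac{|y|^2}{t},\qquad
\gamma_t(x,y)=\Bigl(\frac\lambda\pi\Bigr)^m\bigl(t(1-t)\bigr)^{-m/2}e^{-\lambda Q}.
$$
This Gaussian density satisfies
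\begin{equation}\label{heat}
\partial_t\gamma_t=\frac1{4\lambda}(\Delta_y-\Delta_x)\gamma_t.
\end{equation}
In this section $m=3$.

\subsection{The change of volume}
We may assume that no two labels carry the same data $(\bfp_i,\bfq_i,r_i)$. Put $\kappa_{ij}=|\bfq_i-\bfq_j|^2-|\bfp_i-\bfp_j|^2\ge0$, and consider the affine functions on $\bbR^7$
$$
\ell_i(x,y,t)=2\langle\bfp_i,x\rangle+2\langle\bfq_i,y\rangle-(1-t)(|\bfp_i|^2-r_i^2)-t(|\bfq_i|^2-r_i^2).
$$
Let $H=\max_i\ell_i$ in the case of unions, and $H=\min_i\ell_i$ in the case of intersections. A \textit{wall} $W_{ij}$ is a common facet of two full-dimensional cells $\{H=\ell_i\}$ and $\{H=\ell_j\}$. It carries the measure $\omega_{ij}=\delta(\ell_i-\ell_j)$, a positive multiple of six-dimensional Lebesgue measure.

Let $V_\bfp(s)$ be the volume of the union (intersection) of the balls $\{|x-\bfp_i|^2\le r_i^2+s\}$, and define $V_\bfq(s)$ likewise. Put $g=V_\bfq-V_\bfp$ for unions and $g=V_\bfp-V_\bfq$ for intersections. The function $g$ is continuous, and we have to show that $g(0)\ge0$.

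\begin{lemma}\label{varE}
In the sense of distributions $g=2\pi^{-2}G''$, where
$$
G(s)=\sum\kappa_{ij}\int_{W_{ij}\cap\{0<t<1\}}(s-Q+\ell_i)_+^{1/2}\bigl(t(1-t)\bigr)^{-3/2}d\omega_{ij}
$$
and the sum is over all walls.
\end{lemma}
\begin{proof}
Each function $e^{\lambda\ell_i}$ is annihilated by $\partial_t+(\Delta_y-\Delta_x)/(4\lambda)$. Across $W_{ij}$ the gradient of $H$ in $(x,y)$ jumps by $\pm2(\bfp_i-\bfp_j,\bfq_i-\bfq_j)$. Therefore
$$
\Bigl(\partial_t+\frac{\Delta_y-\Delta_x}{4\lambda}\Bigr)e^{\lambda H}=\pm e^{\lambda H}\sum\kappa_{ij}\omega_{ij},
$$
with the plus sign for unions and the minus sign for intersections. By~(\ref{heat}), the total change of $\int e^{\lambda H}\gamma_t\,dx\,dy$ over $0<t<1$ is the integral of $\gamma_t$ against the right-hand side.

As $t\to0$ and $t\to1$, this Gaussian average tends to $(\lambda/\pi)^{3/2}\lambda\,\cL V_\bfp$ and $(\lambda/\pi)^{3/2}\lambda\,\cL V_\bfq$, respectively. Hence
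$$
\cL g=\pi^{-3/2}\lambda^{1/2}\sum\kappa_{ij}\int e^{-\lambda(Q-\ell_i)}\bigl(t(1-t)\bigr)^{-3/2}d\omega_{ij}.
$$
The transform of $s\mapsto(s-F)_+^{1/2}$ is $\frac12\sqrt\pi\,\lambda^{-3/2}e^{-\lambda F}$. By Tonelli's theorem $\cL g=2\pi^{-2}\lambda^2\cL G$; in particular, $G$ is finite.
\end{proof}

\subsection{Convexity along a line}
\begin{lemma}\label{convE}
Let $x,y,t$ and $\ell$ be affine functions of $\rho$, with $(x,y,t)$ not constant. Then
$$
J(s)=\int_{\{0<t<1\}}w(\rho)\,(s-Q+\ell)_+^{1/2}\bigl(t(1-t)\bigr)^{-3/2}d\rho
$$
is a convex function with values in $[0,\infty]$.
\end{lemma}
\begin{proof}
By monotone convergence, we may replace $|x|^2$ and $|y|^2$ in $Q$ by $|x|^2+\varepsilon$ and $|y|^2+\varepsilon$, where $\varepsilon>0$. Assume that the interval $\{0<t<1\}$ is not empty. On it the function $F=Q-\ell$ is strictly convex and tends to infinity at both ends.

For $s\le\min F$ we have $J(s)=0$. For $s>\min F$ the set $\{F<s\}$ is an interval $(l,u)$, and $l,u$ are simple zeros of $A=t(1-t)(s-F)$. This is a polynomial in $\rho$ of degree at most three, so all its zeros are real. Now
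$$
J'(s)=\frac12\int_l^u\frac{w}{t(1-t)}A^{-1/2}d\rho,\qquad
J''(s)=-\frac14\,\fp\int_l^uwA^{-3/2}d\rho\ge0
$$
by~(\ref{diff}) and Lemma~\ref{line}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1} in $\bbE^3$]
By hypothesis there is $(x_0,y_0,\alpha,\beta)\ne0$ such that
$$
2\langle\bfp_i,x_0\rangle+2\langle\bfq_i,y_0\rangle-\alpha(|\bfp_i|^2-r_i^2)-\beta(|\bfq_i|^2-r_i^2)
$$
does not depend on $i$.

If $\alpha+\beta\ne0$, normalize so that $\alpha+\beta=1$. Then all $\ell_i$ take the same value at the point $(x_0,y_0,\beta)$, so every wall is a six-dimensional cone with this apex. Polar coordinates decompose $\omega_{ij}$ into rays with the weight $\rho^5$.

If $\alpha+\beta=0$, all differences $\ell_i-\ell_j$ are invariant under translations along the nonzero vector $(x_0,y_0,\beta)$. Then $\omega_{ij}$ decomposes into parallel lines with the weight $1$.

In both cases $G$ is an integral, with respect to a positive measure, of the functions of Lemma~\ref{convE}. So $G$ is convex, and $g\ge0$ by Lemma~\ref{varE}.
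\end{proof}

\section{The sphere}\label{sphere}
The closure of the complement of $B(\bfp_i,r_i)$ is, up to a null set, $B(-\bfp_i,\pi-r_i)$. Passing to complements preserves the hypotheses of Theorems \ref{main1} and~\ref{main4}, so it suffices to treat intersections. We again remove repeated labels.

\subsection{The change of volume}
Let $m=n+1$. In $\bbR^m\times\bbR^m$ put $\nu_i=(\bfp_i,\bfq_i)$ and
$$
\ell_i=\langle\bfp_i,x\rangle+\langle\bfq_i,y\rangle-\cos r_i,\qquad P=\bigcap_i\{\ell_i\ge0\}.
$$
The numbers $\kappa_{ij}=\langle\bfp_i,\bfp_j\rangle-\langle\bfq_i,\bfq_j\rangle$ are nonnegative, and $\kappa_{ii}=0$. They are the products of the vectors $\nu_i$ with respect to the quadratic form $|x|^2-|y|^2$.

Suppose that $\kappa_{ij}>0$. Then $\nu_i$ and $\nu_j$ are linearly independent. Moreover, no other $\ell_k$ vanishes identically on the flat $\{\ell_i=\ell_j=0\}$. Otherwise $\ell_k=\alpha\ell_i+\beta\ell_j$, and $0=\kappa_{kk}=2\alpha\beta\kappa_{ij}$. If, say, $\beta=0$, then $\alpha=\pm1$. The inequality $\kappa_{kj}\ge0$ forces $\alpha=1$, so $k$ repeats $i$.

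Let $\omega_{ij}$ be the measure $\delta(\ell_i)\delta(\ell_j)$ restricted to $P$. Fix a smooth function $\varphi$ which vanishes on $(-\infty,-1]$, equals $1$ on $[1,\infty)$, and has positive derivative on $(-1,1)$. Apply $\Delta_x-\Delta_y$ to $\prod_i\varphi(\ell_i/\varepsilon)$ and let $\varepsilon\to0$. The terms with $\varphi''$ drop out because $\kappa_{ii}=0$, and the previous paragraph justifies the limit in the other terms. We get
$$
(\Delta_x-\Delta_y)\mathbf 1_P=2\sum_{\kappa_{ij}>0}\kappa_{ij}\omega_{ij},
$$
the sum being over unordered pairs. Together with~(\ref{heat}) this gives
\begin{equation}\label{varS}
\Gamma_\bfp-\Gamma_\bfq=\frac1{2\lambda}\sum_{\kappa_{ij}>0}\kappa_{ij}\int_0^1\!\!\int\gamma_t\,d\omega_{ij}\,dt.
\end{equation}
Here $\Gamma_\bfp$ is the integral of $(\lambda/\pi)^{m/2}e^{-\lambda|x|^2}$ over $\bigcap_i\{\langle\bfp_i,x\rangle\ge\cos r_i\}$, and $\Gamma_\bfq$ is defined likewise.

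\subsection{Hemispheres}
\begin{proof}[Proof of Theorem~\ref{main4}]
For hemispheres, $\Gamma_\bfp$ and $\Gamma_\bfq$ are the normalized volumes of the two intersections. Suppose that they are equal.

The cone $K$ generated by the $\nu_i$ is pointed, since $\bfp$ lies in an open hemisphere, and $P$ is its dual cone. If $\nu_i$ and $\nu_j$ generate a two-dimensional face of $K$, then $P\cap\{\ell_i=\ell_j=0\}$ has codimension two. Formula~(\ref{varS}) then forces $\kappa_{ij}=0$. Thus the form $|x|^2-|y|^2$ vanishes on the span of each face of $K$ of dimension at most two.

A face of dimension $k\ge3$ has at least three facets, and they span different hyperplanes of its span. A quadratic form that vanishes on three different hyperplanes is zero. By induction on $k$, the form vanishes on the span of $K$. So all $\kappa_{ij}$ are zero, and $\bfp$ is congruent to $\bfq$, a contradiction.

The last assertion of the theorem follows from the continuity of the volumes in the radii.
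\end{proof}

\subsection{The three-dimensional sphere}
Now let $m=4$. For $s>0$ put
$$
f_\bfp(s)=\frac s2\,\Vol_3\bigl\{\theta\in\bbS^3:\ \sqrt s\,\langle\bfp_i,\theta\rangle\ge\cos r_i\text{ for all }i\bigr\},
$$
so that $\Gamma_\bfp=(\lambda/\pi)^2\cL f_\bfp$. For $a,b,s\ge0$ let $k_s(a,b)$ be the integral of $(t(1-t))^{-2}$ over those $t\in(0,1)$ for which $a/(1-t)+b/t\le s$. As in Lemma~\ref{varE}, formula~(\ref{varS}) can be rewritten as
\begin{equation}\label{varS3}
f_\bfp-f_\bfq=\frac{G''}{2\pi^2},\qquad G(s)=\sum_{\kappa_{ij}>0}\kappa_{ij}\int k_s(|x|^2,|y|^2)\,d\omega_{ij}.
\end{equation}

\begin{lemma}\label{convS}
If $(x,y)$ is a nonconstant affine function of $\rho$, then the function $J(s)=\int w(\rho)k_s(|x|^2,|y|^2)\,d\rho$ is convex.
\end{lemma}
\begin{proof}
By monotone convergence, it is enough to prove this with $a=|x|^2+\varepsilon$ and $b=|y|^2+\varepsilon$ in place of $|x|^2$ and $|y|^2$. The kernel vanishes unless $\sqrt a+\sqrt b<\sqrt s$. In that case the interval of integration is bounded by the roots $t_\pm$ of $st^2-(s-a+b)t+b$. The discriminant is
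$$
A=(s-a-b)^2-4ab=\bigl(s-(\sqrt a+\sqrt b)^2\bigr)\bigl(s-(\sqrt a-\sqrt b)^2\bigr),
$$
and
$$
\partial_sk_s=A^{-1/2}\sum_\pm\frac1{t_\pm(1-t_\pm)}=MA^{-1/2},\qquad M=\frac{s(a+b)-(a-b)^2}{ab}.
$$
Since $s(a+b)-(a-b)^2=(s-a-b)(a+b)+4ab$, we have
$$
A\,\partial_sM-\tfrac12M\,\partial_sA=-4s.
$$

Along the line, $\sqrt a+\sqrt b$ is strictly convex and tends to infinity at both ends. When $\sqrt s$ exceeds its minimum, the set $\{\sqrt a+\sqrt b<\sqrt s\}$ is therefore an interval $(l,u)$ bounded by simple zeros of $A$.

The polynomial $A$ has degree at most four in $\rho$, and its coefficient of $\rho^4$ is $(|x'|^2-|y'|^2)^2\ge0$. If this coefficient is positive, then $A$ is negative just outside $[l,u]$ and positive at $\pm\infty$, so it has two more real zeros. If it is zero, then $A$ has degree at most three, and again all its zeros are real. By~(\ref{diff}) and Lemma~\ref{line},
$$
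J''(s)=-4s\,\fp\int_l^uwA^{-3/2}d\rho\ge0.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1} in $\bbS^3$]
By hypothesis, $\langle\bfp_i,x_0\rangle+\langle\bfq_i,y_0\rangle=\alpha\cos r_i$ for all $i$ and some $(x_0,y_0,\alpha)\ne0$. If $\alpha\ne0$, then all $\ell_i$ vanish at the point $(x_0,y_0)/\alpha$. If $\alpha=0$, they are invariant under translations along $(x_0,y_0)$.

So each six-dimensional measure $\omega_{ij}$ decomposes into rays with the weight $\rho^5$ or into lines with the weight $1$. By Lemma~\ref{convS} the function $G$ in~(\ref{varS3}) is convex. Since $f_\bfp-f_\bfq$ is continuous, $f_\bfp(1)\ge f_\bfq(1)$, which is~(\ref{inter}).
\end{proof}

\section{Hyperbolic space}\label{hyperbolic}
In this section $\langle x,x'\rangle=x_0x_0'-x_1x_1'-x_2x_2'-x_3x_3'$ is the Minkowski product, $\Box$ is the wave operator, and $C$ is the closed future cone. For $s\ge0$ let $\mu_s$ be the measure $\delta(\langle x,x\rangle-s)$ on $C$. We identify $\bbH^3$ with the support of $\mu_1$. Then $\Vol_3=2\mu_1$ and $\cosh d(x,x')=\langle x,x'\rangle$.

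For $\xi$ in the interior of $C$ we have the classical formula
\begin{equation}\label{shell}
\int e^{-\langle\xi,x\rangle}d\mu_s(x)=2\pi\int_0^\infty e^{-\langle\xi,\xi\rangle\tau-s/(4\tau)}d\tau;
\end{equation}
for $s>0$ both sides equal $2\pi\sqrt{s/u}\,K_1(\sqrt{su})$, where $u=\langle\xi,\xi\rangle$. The case $s=0$ says that $\Box\mu_0=2\pi\delta$.

Put $\kappa_{ij}=\langle\bfq_i,\bfq_j\rangle-\langle\bfp_i,\bfp_j\rangle\ge0$. Given numbers $c_i>0$, let $\ell_i=c_i-\langle\bfp_i,x\rangle-\langle\bfq_i,y\rangle$. With $\varphi$ as in Section~\ref{sphere}, define
$$
\Phi_\varepsilon=\prod_i\varphi(\ell_i/\varepsilon)\ \text{ for intersections},\qquad
\Phi_\varepsilon=1-\prod_i\varphi(-\ell_i/\varepsilon)\ \text{ for unions}.
$$
In both cases the support of $\Phi_\varepsilon$ meets $C\times C$ in a compact set. Moreover,
\begin{equation}\label{source}
(\Box_x-\Box_y)\Phi_\varepsilon=\mp\sum_{i\ne j}\kappa_{ij}\,\omega_{ij}^\varepsilon,
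\end{equation}
where
$$
\omega_{ij}^\varepsilon=\varepsilon^{-2}\varphi'(\pm\ell_i/\varepsilon)\,\varphi'(\pm\ell_j/\varepsilon)\prod_{k\ne i,j}\varphi(\pm\ell_k/\varepsilon)\ge0.
$$
Here and below the upper signs refer to intersections and the lower ones to unions. Let $X_\bfp$ be the intersection (union) of the sets $\{x\in C:\langle\bfp_i,x\rangle\le c_i\}$, and define $X_\bfq$ likewise.

\subsection{Large radii}
\begin{proof}[Proof of Theorem~\ref{main3}]
If all $\bfp_i$ coincide, the statement is obvious, so assume that they do not. Take all $c_i=1$. By scaling, the volume of the intersection (union) of the balls $B(\bfp_i,r)$ is $2R^2\mu_{1/R^2}(X_\bfp)$, where $R=\cosh r$. Also $\mu_{1/R^2}(X_\bfp)\to\mu_0(X_\bfp)$ as $r\to\infty$, by dominated convergence. The same holds for $\bfq$. It is therefore enough to show that $\pm(\mu_0(X_\bfp)-\mu_0(X_\bfq))>0$.

The positive measure $K=\mu_0\otimes\mu_0$ satisfies
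$$
(\Box_x-\Box_y)K=2\pi(\delta\otimes\mu_0-\mu_0\otimes\delta).
$$
Pairing this with $\Phi_\varepsilon$ and using~(\ref{source}), we obtain
\begin{equation}\label{cone}
\pm2\pi\bigl(\mu_0(X_\bfp)-\mu_0(X_\bfq)\bigr)=\lim_{\varepsilon\to0}\sum_{i\ne j}\kappa_{ij}\int\omega_{ij}^\varepsilon\,dK.
\end{equation}

Write $x=\sigma\xi$ and $y=\tau\eta$, where $\xi,\eta\in\{1\}\times\bbS^2$ and $\sigma,\tau>0$. Then $dK=\frac14\sigma\tau\,d\sigma\,d\tau\,d\xi\,d\eta$. Call a label \textit{extreme for} $(\bfp,\xi)$ if it maximizes $\langle\bfp_i,\xi\rangle$ (for intersections) or minimizes it (for unions), and similarly for $(\bfq,\eta)$.

Suppose that no label is extreme for both $(\bfp,\xi)$ and $(\bfq,\eta)$. In the quadrant of $(\sigma,\tau)$, the boundary of the intersection (union) of the triangles $\{\ell_i\ge0\}$ then has a corner with $\sigma,\tau>0$. Let two nonparallel lines $\{\ell_i=0\}$ and $\{\ell_j=0\}$ pass through it. On a disk about the corner of radius comparable to $\varepsilon$, the function $\omega_{ij}^\varepsilon$ is at least a constant times $\varepsilon^{-2}$. Since $\kappa_{ij}>0$, Fatou's lemma shows that~(\ref{cone}) is positive as soon as such pairs $(\xi,\eta)$ form a set of positive measure.

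Suppose that they form a null set. The points $\bfq_i$ are distinct, so some label $i$ is extreme for $(\bfq,\eta)$, and is the only such label, for a set of $\eta$ of positive measure. Then $i$ is extreme for $(\bfp,\xi)$ for almost all $\xi$, and hence for all $\xi$. Thus for each $j$ the function $\langle\bfp_i-\bfp_j,\xi\rangle$ does not change sign on the light cone. But the difference of two distinct points of $\bbH^3$ is spacelike. So all $\bfp_j$ equal $\bfp_i$, contrary to our assumption.
\end{proof}

\subsection{A kernel for the hyperboloid}
Let $g\ge0$ be smooth with compact support in $(0,\infty)$, and put $\mu_g=\int g(s)\mu_s\,ds$. For $a,b\ge0$ define
\begin{equation}\label{defh}
A=4ab-(s-a-b)^2,\qquad h(a,b)=\frac1\pi\int_{\{A>0\}}g(s)A^{-1/2}ds.
\end{equation}
Equivalently, $h(a,b)$ is the mean of $g(a+b+2\sqrt{ab}\cos\theta)$ over $\theta$. So $h$ is smooth on the closed quadrant, $h(0,b)=g(b)$ and $h(a,0)=g(a)$. Extend $h$ by zero outside the quadrant. Its distributional derivative $(\partial_a+\partial_b)h$ is the signed measure
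$$
\nu=\bigl(k(a,b)+g(b)\delta(a)+g(a)\delta(b)\bigr)\,da\,db,
$$
where $k$ is smooth on the closed quadrant. Let $K=\int\mu_a\otimes\mu_b\,d\nu(a,b)$.

\begin{lemma}\label{kernel}
$(\Box_x-\Box_y)K=2\pi(\delta\otimes\mu_g-\mu_g\otimes\delta)$.
\end{lemma}
\begin{proof}
Let $e$ be a unit vector in the Euclidean plane. In the coordinates $a=|X|^2$, $b=|X-\sqrt s\,e|^2$, the area element, counted on both sides of the axis, is $A^{-1/2}da\,db$. Hence, for $\alpha,\beta>0$,
$$
\iint_{\{A>0\}}e^{-\alpha a-\beta b}A^{-1/2}da\,db=\int_{\bbR^2}e^{-\alpha|X|^2-\beta|X-\sqrt se|^2}dX=\frac{\pi\,e^{-s\alpha\beta/(\alpha+\beta)}}{\alpha+\beta}.
$$
It follows that $\int e^{-\alpha a-\beta b}d\nu=\cL g\bigl(\alpha\beta/(\alpha+\beta)\bigr)$.

Let $\xi,\eta$ lie in the interior of $C$, and put $u=\langle\xi,\xi\rangle$, $v=\langle\eta,\eta\rangle$. By~(\ref{shell}), for $u\ne v$,
\begin{align*}
\int e^{-\langle\xi,x\rangle-\langle\eta,y\rangle}dK
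&=4\pi^2\int_0^\infty\!\!\int_0^\infty e^{-u\tau-v\tau'}\,\cL g\Bigl(\frac1{4(\tau+\tau')}\Bigr)d\tau\,d\tau'\\
&=4\pi^2\int_0^\infty\frac{e^{-vT}-e^{-uT}}{u-v}\,\cL g\Bigl(\frac1{4T}\Bigr)dT.
\end{align*}
Multiplying by $u-v$ and using~(\ref{shell}) again, we see that the two sides of the lemma have the same Laplace transform. Both are tempered distributions supported in $C\times C$, so they coincide.
\end{proof}

\subsection{Proof of Theorem~\ref{main2}}
Take $c_i=\cosh r_i$, and remove repeated labels. By continuity we may assume that $c>1$. We treat the case $c_i=c\langle o,\bfp_i\rangle$; in the other case the roles of $x$ and $y$ are interchanged. All $\ell_i$ vanish at the point $(co,0)$. Let $g\ge0$ be supported in $(0,c^2)$. By Lemma~\ref{kernel} and~(\ref{source}),
\begin{equation}\label{varH}
\pm2\pi\bigl(\mu_g(X_\bfp)-\mu_g(X_\bfq)\bigr)=\lim_{\varepsilon\to0}\sum_{i\ne j}\kappa_{ij}\int\omega_{ij}^\varepsilon\,dK.
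\end{equation}
We will show that the right-hand side is nonnegative. Letting $g$ concentrate at $s=1$ then proves the theorem.

Fix $i,j$ with $\kappa_{ij}>0$. As in Section~\ref{sphere}, the measures $\omega_{ij}^\varepsilon$ converge to $\omega=\delta(\ell_i)\delta(\ell_j)$ on the six-dimensional cone
$$
W=\{\ell_i=\ell_j=0,\ \pm\ell_k\ge0\text{ for all }k\},
$$
whose apex is $(co,0)$. Put $a=\langle x,x\rangle$ and $b=\langle y,y\rangle$.

The flat $\{\ell_i=\ell_j=0\}$ projects to a flat of dimension at least two in each factor. Therefore the boundary of $C\times C$ is $\omega$-null, and the contribution of $k(a,b)$ to~(\ref{varH}) converges to its integral against $\omega$. The two singular parts of $K$ are positive. We discard the part $g(a)\delta(b)$. For the part $g(b)\delta(a)$ we integrate first over the flats on which $\ell_i$ and $\ell_j$ are constant, and apply Fatou's lemma at the points where $W$ crosses $\{a=0\}$ transversally. This gives
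\begin{equation}\label{fatou}
\liminf_{\varepsilon\to0}\int\omega_{ij}^\varepsilon\,dK\ge\int_{W\cap(C\times C)}\bigl(k(a,b)+g(b)\delta(a)\bigr)d\omega,
\end{equation}
where only transversal crossings are counted.

Decompose $\omega$ into rays $x=co+\rho\xi$, $y=\rho\eta$, with the weight $\rho^5$. Up to a null set, the rays that contribute have $\eta$ in the interior of $C$ and $\xi$ not parallel to $o$. We rescale $\rho$ so that $b=\rho^2$. On $W$ we have $\langle\bfp_i,\xi\rangle=-\langle\bfq_i,\eta\rangle<0$. So $x$ leaves $C$ at a finite value $\rho_1$, which is a simple zero of $a$. On $[0,\rho_1]$ the function $\sqrt a$ is concave, and it goes from $c$ to $0$.

For $s$ in the support of $g$, the function $A$ from~(\ref{defh}) factors along the ray as
$$
A=\bigl((\sqrt s+\rho)^2-a\bigr)\bigl(a-(\sqrt s-\rho)^2\bigr).
$$
The functions $\sqrt a-(\sqrt s+\rho)$ and $\sqrt a-|\sqrt s-\rho|$ are concave on $[0,\rho_1]$, positive at $0$, and nonpositive at $\rho_1$. So each has exactly one zero there. Call these zeros $l$ and $u$; then $0<l<u\le\rho_1$. They are simple zeros of $A$, and $A$ is positive on $[0,\rho_1]$ exactly between them. Each of the two factors of $A$ has degree at most two and has a real zero. Hence all zeros of $A$ are real.

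The contribution of the ray to the right-hand side of~(\ref{fatou}) is the right derivative at $\sigma=0$ of
$$
\int\rho^5h(a+\sigma,b+\sigma)\,d\rho,
$$
where we integrate from $0$ to slightly beyond $\rho_1$. Indeed, the integrand vanishes near $\rho=0$, and the jump of $h$ at $a=0$ produces the term $g(b)\delta(a)$. Now insert~(\ref{defh}), exchange the integrations, and apply~(\ref{diff}) with the parameter $\sigma$. Since $(\partial_a+\partial_b)A=4s$, the derivative equals
$$
-\frac2\pi\int s\,g(s)\left(\fp\int_l^u\rho^5A^{-3/2}d\rho\right)ds.
$$
This is nonnegative by Lemma~\ref{line}. So the right-hand sides of (\ref{fatou}) and~(\ref{varH}) are nonnegative, and the theorem is proved.\qed

\end{document}
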